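\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{ON THE HIGH-FREQUENCY END OF THE SITE FREQUENCY SPECTRUM OF COALESCENTS WITH MULTIPLE COLLISIONS}

\begin{abstract}
The expected site frequency spectrum of a $\Lambda$-coalescent is studied at high frequencies, without regular variation assumptions. For every $\Lambda$ with no atom at $1$, the spectrum of a large sample has an unbounded upturn if and only if $\Lambda$ has no atom at $0$. For coalescents without dust we find the asymptotics of the mean length of the branches that carry all but $r$ leaves, together with a necessary and sufficient condition for their validity. The two ends of the spectrum turn out to mirror each other. For $r=1$ the length in question is asymptotic to the mean length of a single external branch. If the coalescent comes down from infinity, an arbitrary population history changes these asymptotics only by a constant factor. The parameter of a beta coalescent in this regime is therefore identifiable under unknown demography, and no demography lets the Kingman coalescent imitate it. With an atom at $0$ exact imitation does occur. We construct coalescents with mergers of all sizes whose expected spectrum equals, for every sample size, that of a Kingman coalescent with varying population size.

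\vspace{1mm}
\noindent Keywords: External branches; identifiability; Kingman coalescent; multiple collisions; site frequency spectrum; U-shape

\vspace{1mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; Secondary 60J27; 92D10; 92D15
\end{abstract}

\section{Introduction and main results}

Fix a measure $\Lambda$ on $[0,1]$ with total mass $\lambda\in(0,\infty)$. Consider the associated coalescent with multiple collisions $\Pi$ \cite{pitman,sagitov} and its restrictions $\Pi^{(n)}$ to $[n]:=\{1,\ldots,n\}$. The number of blocks drops from $n$ to $m<n$ at rate
\begin{equation}\label{rates}
 g_{nm}=\binom{n}{m-1}\int p^{n-m-1}(1-p)^{m-1}\,\Lambda(\dd p).
\end{equation}
We put
\[
 \gamma_n:=\sum_{m=1}^{n-1}(n-m)g_{nm},\qquad
 \psi(q):=\int\frac{e^{-qp}-1+qp}{p^2}\,\Lambda(\dd p),\qquad
 \kappa(q):=\frac{\psi(q)}q,
\]
where integrands are extended to $p=0$ by continuity. The coalescent has \emph{dust} if $\int p^{-1}\Lambda(\dd p)<\infty$, that is, if $\kappa$ is bounded \cite{pitman}. It \emph{comes down from infinity} if $\Lambda(\{1\})=0$ and $\sum_n1/\gamma_n<\infty$ \cite{schweinsberg}. Let $T_n$ be the time at which $\Pi^{(n)}$ reaches a single block, let $T:=\lim_nT_n$, and let $N_{n,k}(t)$ count the blocks of size $k$ in $\Pi^{(n)}_t$.

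A \emph{history} is a measurable function $\eta:[0,\infty)\to(0,\infty)$ with $\int_0^\infty\eta(t)e^{-\lambda t}\dd t<\infty$. The object of this paper is
\begin{equation}\label{sfs}
 \ell_{n,k}:=\me\int_0^\infty\eta(t)N_{n,k}(t)\,\dd t,\qquad 1\le k\le n-1.
\end{equation}
Up to the mutation rate, this is the expected number of mutations carried by exactly $k$ of $n$ sampled individuals, the expected \emph{site frequency spectrum}. The function $\eta$ describes the usual model of varying population size, in which all rates at real time $s$ are divided by some $\zeta(s)$. One has $\eta(t)=\zeta(s)$ for $t=\int_0^s\dd u/\zeta(u)$, and the integrability condition says that two lineages coalesce in finite mean time. Constant size corresponds to $\eta\equiv1$ and exponential growth to $\eta(t)=1/(1+\beta t)$. An atom of mass $c$ at $1$ acts on (\ref{sfs}) like a factor $e^{-ct}$ in $\eta$, so little is lost by excluding it.

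For $\eta\equiv1$ we have $\ell_{n,1}=n\me(\tau_{n,1})$, where $\tau_{n,1}$ is the length of the external branch of leaf $1$. Dhersin and M\"ohle \cite{dm} analysed its moments by recursions in $n$. Laws of large numbers for the branches with few leaves are proved in \cite{bbl} and \cite{dk}. Much less is known at the other end. For the Kingman coalescent $\ell_{n,k}$ is non-increasing in $k$, whatever the history \cite{sw}. Observed spectra often rise again for $k$ near $n$, and this U-shape is widely used as evidence of multiple mergers \cite{freund,nh}. The rigorous asymptotic results that we know of concern exactly solvable cases: all beta$(2-\alpha,\alpha)$-coalescents for $k=n-1$ (H\'enard \cite{henard}), and the Bolthausen--Sznitman coalescent for all $k$ (Kersting, Siri-J\'egousse and Wences \cite{ksw}). Our first result decides when the upturn occurs.

\begin{theorem}[Criterion for an upturn at high frequencies]\label{thmU}
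Let $\Lambda(\{1\})=0$. If $\eta\equiv1$, then
\[
 \lim_{n\to\infty}n\,\ell_{n,n-1}=\frac{2}{\Lambda(\{0\})}\in(0,\infty].
\]
More generally, suppose that $\inf_te^{\eps t}\eta(t)>0$ for every $\eps>0$, or that $\Pi$ comes down from infinity. Then $n\ell_{n,n-1}$ tends to infinity if $\Lambda(\{0\})=0$, and to a finite limit otherwise.
\end{theorem}

\begin{remark}
Counting the pairs of leaves that lie in different blocks gives
\begin{equation}\label{pairs}
 \sum_{k=1}^{n-1}k(n-k)\ell_{n,k}=n(n-1)\int_0^\infty\eta(t)e^{-\lambda t}\dd t .
\end{equation}
The average of $\ell_{n,k}$ over $n/3\le k\le2n/3$ is therefore $O(1/n)$. For $\eta\equiv1$ we also have $\ell_{n,1}\ge1/\lambda$, because an external branch ends at rate at most $\lambda(n-1)$. So if $\Lambda$ has no atom at $0$ or $1$, both ends of the spectrum exceed its middle by a diverging factor.
\end{remark}

The height and the shape of the upturn are expressed by
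\begin{equation}\label{defw}
 w_r(q):=\sum_{j=0}^{r-1}\frac{(-q)^j}{j!}\Big(\frac1\kappa\Big)^{(j)}(q)
 =\frac{q(-q)^{r-1}}{(r-1)!}\Big(\frac1\psi\Big)^{(r-1)}(q),\qquad r\in\nz .
\end{equation}
The second equality is Leibniz' rule. In particular $w_1(q)=q/\psi(q)$.

\begin{theorem}[Asymptotics of the high-frequency end]\label{thmA}\
\begin{enumerate}
\item[(a)] Let $\eta\equiv1$. For every $\Lambda$ and $n\ge2$ one has $\ell_{n,n-1}\le n/\gamma_n$. If there is no dust, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\ell_{n,n-1}\sim n/\psi(n)$ as $n\to\infty$.
\item[(ii)] $\ell_{n,n-r}\sim w_r(n)/r$ as $n\to\infty$, for every $r\in\nz$.
\item[(iii)] As $x\to\infty$,
\begin{equation}\label{cond}
 J(x):=\int_1^x\Lambda\big([1-q/x,1]\big)\,\frac{\dd q}{\psi(q)}\ \to\ 0 .
\end{equation}
\end{enumerate}
\item[(b)] If $\Pi$ comes down from infinity, then (\ref{cond}) holds. For every history, $\me(\eta(T))\in(0,\infty)$ and
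\[
 \ell_{n,n-r}\sim\me(\eta(T))\,\frac{w_r(n)}r,\qquad n\to\infty,\quad r\in\nz .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
1. Condition (\ref{cond}) only excludes a very heavy concentration of $\Lambda$ near $1$. Since $J(x)=\int_{1/x}^1\Lambda([1-s,1])/(s\kappa(sx))\,\dd s$, dominated convergence shows that it holds for every dust-free $\Lambda$ with $\int|\log(1-p)|\Lambda(\dd p)<\infty$. It fails if $\Lambda$ is uniform near $0$ and $\Lambda([1-s,1])\sim1/\log\log(1/s)$ as $s\to0$, because $J(x)\ge\Lambda([1-1/x,1])\int_1^x\dd q/\psi(q)\to1$.

2. If $\psi$ is regularly varying with index $\alpha\in[1,2]$, the monotone density theorem gives
\begin{equation}\label{rv}
 \frac{w_r(n)}r\sim\frac{\Gamma(r-1+\alpha)}{r!\,\Gamma(\alpha)}\,\frac n{\psi(n)} .
\end{equation}
\end{remarks}

Theorem \ref{thmA} leads to a relation between the two ends of the spectrum in which $\Lambda$ does not appear.

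\begin{corollary}[Mirror law]\label{corM}
Let $\eta\equiv1$ and assume that there is no dust. Then $\ell_{n,n-1}\sim\me(\tau_{n,1})$ if and only if (\ref{cond}) holds. In this case, for every $r\in\nz$,
\[
 r\,\ell_{n,n-r}\sim\frac1n\sum_{j=1}^rj\,\ell_{n,j},\qquad n\to\infty .
\]
\end{corollary}

With dust the entries at the high end converge. The two hypotheses of the next theorem also occur in the study of the last merger in \cite{kschw}.

\begin{theorem}[Coalescents with dust]\label{thmD}
Let $\eta\equiv1$ and $\mu:=\int|\log(1-p)|\,p^{-2}\Lambda(\dd p)<\infty$. Assume that there is no $d>0$ for which $\Lambda$ is concentrated on $\{1-e^{-kd}:k\in\nz\}$. Then $\ell_{n,n-r}\to1/(r\mu)$ as $n\to\infty$, for every $r\in\nz$.
\end{theorem}

\begin{example}(Kingman coalescent)
For $\Lambda=\delta_0$ and $\eta\equiv1$ it is known that $\ell_{n,k}=2/k$ \cite{fu}. The bound $\ell_{n,n-1}\le n/\gamma_n$ is attained, and $w_r(n)=2r/n$, so the high end is flat.
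\end{example}

\begin{example}(Beta coalescents)
Let $\Lambda$ be the beta$(2-\alpha,\alpha)$ distribution and $\eta\equiv1$. For $\alpha>1$ one has $\psi(q)\sim q^\alpha/(\alpha(\alpha-1)\Gamma(\alpha))$, for $\alpha=1$ one has $\psi(q)\sim q\log q$, and for $\alpha<1$ one has $\mu=1/(\alpha(1-\alpha))$. Hence
\[
 \ell_{n,n-r}\sim
 \begin{cases}
 \alpha(\alpha-1)\,\dfrac{\Gamma(r-1+\alpha)}{r!}\,n^{1-\alpha},&1<\alpha<2,\\[2mm]
 1/(r\log n),&\alpha=1,\\[1mm]
 \alpha(1-\alpha)/r,&0<\alpha<1.
 \end{cases}
\]
The middle line is contained in \cite{ksw}. For $r=1$ and $\alpha\in\{1/2,3/2\}$ the result agrees with the explicit record probabilities in \cite{henard}.
\end{example}

Eldon, Birkner, Blath and Freund \cite{ebbf} asked whether the spectrum can tell multiple mergers from population growth. Spence, Kamm and Song \cite{sks} showed that the expected spectrum separates exponential growth from certain families of $\Lambda$-coalescents. They also proved identifiability results for $\Lambda$ when $\eta$ is constant and for $\eta$ when $\Lambda$ is known. In the following corollary neither has to be known or to belong to a parametric family. By a \emph{Kingman spectrum} we mean (\ref{sfs}) for $\Lambda=\delta_0$ and some history.

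\begin{corollary}[What the spectrum identifies]\label{corI}\
\begin{enumerate}
\item[(a)] If two coalescents that come down from infinity have the same expected spectra for all $n$ under some pair of histories, then $\psi_1(q)/\psi_2(q)$ has a limit in $(0,\infty)$ as $q\to\infty$. If $\Pi$ comes down from infinity and $\psi$ is regularly varying with index $\alpha$, then $2\ell_{n,n-2}/\ell_{n,n-1}\to\alpha$ under every history.
\item[(b)] Let $\Lambda(\{0\})=\Lambda(\{1\})=0$, and let one of the two hypotheses in the second part of Theorem \ref{thmU} hold. Then $(\ell_{n,k})_{k<n}$ is not a Kingman spectrum for any sufficiently large $n$.
\item[(c)] The same conclusion holds if $\eta\equiv1$, $\Lambda(\{1\})=0$ and $\Lambda(\{0\})<\lambda/3$.
\end{enumerate}
\end{corollary}

One might expect (b) and (c) to extend to every $\Lambda$ that charges $(0,1)$. This is false, even if the shape of the multiple-merger part is prescribed to any given accuracy.

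\begin{theorem}[Exact imitation of multiple mergers by demography]\label{thmX}
Every non-empty weakly open set of probability measures on $[0,1]$ contains a measure $\Lambda_1$, with a bounded density that is positive on $(0,1)$, for which the following holds. There are $\eps>0$ and a continuous history $\eta$ with values in $[1/2,2]$ such that
\begin{itemize}
\item the $(\delta_0+\eps\Lambda_1)$-coalescent with constant population size, and
\item the Kingman coalescent with history $\eta$
\end{itemize}
have the same $\ell_{n,k}$ for all $n\ge2$ and all $1\le k\le n-1$.
\end{theorem}

\begin{remark}
The construction yields small $\eps$, while Corollary \ref{corI}(c) shows that $\eps\le2$ is necessary. We do not know the largest possible value. The last step of the proof uses the M\"untz-type idea with which Myers, Fefferman and Patterson \cite{mfp} found different histories with the same Kingman spectrum.
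\end{remark}

\section{A recursion approach}

The letters $c$ and $C$ denote positive constants that do not depend on $n$, $k$ or $q$. For $2\le k\le n$ put $\bar g_{nk}:=\sum_{m<k}g_{nm}$, so that $\sum_{k=2}^n\bar g_{nk}=\gamma_n$. We set $\Lambda([s,1]):=\lambda$ for $s<0$.

\begin{lemma}\label{lemR}\
\begin{enumerate}
\item[(a)] The function $\kappa$ is non-decreasing, and $\psi(q)/q^2$ is non-increasing with limit $\Lambda(\{0\})/2$. The functions $1/\kappa$ and $1/\psi$ are completely monotone. In particular $w_r\ge1/\kappa$.
\item[(b)] For $n\ge2$ one has $\lambda(n-1)\le\gamma_n\le\psi(n)$, and $\gamma_n\sim\psi(n)$.
\item[(c)] For $n\ge4$ and $2\le k\le n$ one has $\bar g_{nk}\ge\frac12\Lambda([1-\frac{k-1}{2n},1])$ and
\begin{equation}\label{tail}
 \bar g_{nk}\le\frac{n^2}{(n-k+1)^2}\bigg(\Lambda\Big(\Big[1-\frac{4k}n,1\Big]\Big)
 +\int_{\{1-p>4k/n\}}e^{-n(1-p)/16}\Lambda(\dd p)\bigg).
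\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monotonicity statements hold for the integrands. The representation
\[
 \kappa(q)=\frac{\Lambda(\{0\})q}2+\int_0^1(1-e^{-qy})\int_{(y,1]}\frac{\Lambda(\dd p)}{p^2}\,\dd y
\]
shows that $\kappa$ is a Bernstein function. Hence $1/\kappa$ and $1/(q\kappa(q))$ are completely monotone.

(b) We have $\gamma_n=\int((1-p)^n-1+np)p^{-2}\Lambda(\dd p)$. Thus $\gamma_1=0$ and $\gamma_{n+1}-\gamma_n=\int(1-(1-p)^n)p^{-1}\Lambda(\dd p)\ge\lambda$. Moreover
\[
 0\le\psi(n)-\gamma_n\le\frac n2\int e^{-(n-1)p}\Lambda(\dd p).
\]
The right side is $o(n)$ if $\Lambda(\{0\})=0$ and $O(n)$ otherwise. By (a) it is $o(\psi(n))$ in both cases.

(c) Write $B_n$ for a binomial variable with parameters $n$ and $1-p$. By (\ref{rates}), $\bar g_{nk}\ge\int_{(0,1]}\pr(B_n\le k-2)\Lambda(\dd p)$, and Markov's inequality gives the lower bound. With $j=n-m+1$ we also have
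\[
 g_{nm}=\frac{n(n-1)}{j(j-1)}\int\pr(B_{n-2}=m-1)\,\Lambda(\dd p).
\]
If $1-p>4k/n$, then $\me(B_{n-2})\ge n(1-p)/2>2k$, and Chernoff's bound gives $\pr(B_{n-2}\le k-2)\le e^{-n(1-p)/16}$. Summation over $m<k$ proves (\ref{tail}).
\end{proof}

Let $X_t$ be the asymptotic frequency of the block of $\Pi_t$ that contains $1$. By Kingman's paintbox theorem, given $X_t$, the integers $2,3,\ldots$ belong to this block independently with probability $X_t$. Define a measure on $[0,1]$ by
\[
 \rho(\dd x):=(1-x)\int_0^\infty\eta(t)\,\pr(X_t\in\dd x)\,\dd t .
\]
It is finite, because $\me(1-X_t)=e^{-\lambda t}$. The mean of $N_{n,k}(t)$ is $n/k$ times the probability that the block of $1$ in $\Pi_t^{(n)}$ has size $k$. Hence
\begin{equation}\label{mix}
 \ell_{n,k}=\binom nk\int x^{k-1}(1-x)^{n-k-1}\rho(\dd x).
\end{equation}
For real $q\ge2$ we introduce the non-increasing functions
\[
 a(q):=\int x^{q-2}\rho(\dd x),\qquad b(q):=\int(1-x)^{q-2}\rho(\dd x),
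\]
so that $\ell_{n,n-1}=na(n)$ and $\ell_{n,1}=nb(n)$. Finally put
\[
 H_n:=\int_0^\infty\eta(t)\pr(T_n>t)\,\dd t,\qquad e_n:=\me(\eta(T_n)).
\]

The first identity in the next lemma appears in \cite{henard} and \cite{sks}. For $\eta\equiv1$ the lemma contains Schweinsberg's bound $\me(T_n)\le\sum_{k=2}^n1/\gamma_k$ \cite{schweinsberg}. Our asymptotic results come from using the monotonicity of $a$ in both directions.

\begin{lemma}\label{lemB}
For $n\ge2$ one has $a(n)=H_n-H_{n-1}$ and
\begin{equation}\label{rec}
 \sum_{m=1}^{n-1}g_{nm}(H_n-H_m)=\sum_{k=2}^n\bar g_{nk}\,a(k)=e_n .
\end{equation}
Consequently, for $2\le k\le n$,
\begin{equation}\label{sandwich}
 \gamma_na(n)\le e_n\le\gamma_na(k)+\sum_{i=2}^k\bar g_{ni}\,a(i).
\end{equation}
If $\Pi$ comes down from infinity, then $e_n\to\me(\eta(T))\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $S_n(t):=\pr(T_n>t)=1-\me(X_t^{n-1})$. Then
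\[
 d_n(t):=S_n(t)-S_{n-1}(t)=\me\big(X_t^{n-2}(1-X_t)\big)
\]
is non-increasing in $n$, and $a(n)=\int\eta d_n=H_n-H_{n-1}$. By the backward equation, $T_n$ has the density
\begin{equation}\label{dens}
 f_n(t)=\sum_{m<n}g_{nm}\big(S_n(t)-S_m(t)\big)=\sum_{k=2}^n\bar g_{nk}\,d_k(t).
\end{equation}
Integration against $\eta$ gives (\ref{rec}), and (\ref{sandwich}) follows because $a$ is non-increasing.

Now let $\sum_n1/\gamma_n<\infty$. Since $g_{m1}\le\lambda$ for all $m$, we have $f_n\le\lambda S_n$. By (\ref{dens}), $\gamma_n(S_n-S_{n-1})\le\lambda S_n$. As $\gamma_k\ge2\lambda$ for $k\ge3$, we obtain
\[
 f_n(t)\le\lambda S_n(t)\le\lambda e^{-\lambda t}\prod_{k\ge3}(1-\lambda/\gamma_k)^{-1}=Ce^{-\lambda t}.
\]
On $\{T_n>T_{n-1}\}$ exactly two blocks are present at time $T_{n-1}$. Therefore $\pr(T_n\ne T_{n-1})=\lambda\me(T_n-T_{n-1})\le\lambda/\gamma_n$, by (\ref{sandwich}) with $\eta\equiv1$. So $\pr(T_n\ne T)\to0$, and $f_n$ converges in $L^1$ to a density of $T$. The last claim follows by dominated convergence.
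\end{proof}

The next lemma passes from the last entry of the spectrum to its neighbours.

\begin{lemma}\label{lemT}
Let $f>0$ be completely monotone on $(0,\infty)$, with $q^2f(q)$ non-decreasing. If $a(n)\sim f(n)$, then for every $r\in\nz$
\[
 r\,\ell_{n,n-r}=\frac{n(-n)^{r-1}}{(r-1)!}f^{(r-1)}(n)+o(nf(n)).
\]
If $b(n)\sim f(n)$, the same expansion holds for $r\,\ell_{n,r}$.
\end{lemma}

\begin{proof}
Since $f(n+1)\sim f(n)$, monotonicity gives $a(q)\sim f(q)$ for real $q\to\infty$. For $n\ge4$ consider $E_n(s):=a(sn)/f(n)$ and $F_n(s):=f(sn)/f(n)$. These functions extend analytically to ${\rm Re}\,s>1/2$. Being Laplace transforms of positive measures, they are bounded there by their values at $1/2$, and hence uniformly in $n$. For real $s$ we have $E_n(s)-F_n(s)\to0$. Vitali's theorem and Cauchy's estimates show that $E_n^{(j)}(s_n)-F_n^{(j)}(1)\to0$ for every $j$ whenever $s_n\to1$, and that $F_n^{(j)}(1)$ is bounded.

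By (\ref{mix}), $\ell_{n,n-r}/\binom nr$ is $(-1)^{r-1}$ times the $(r-1)$th forward difference of $a$ at $n-r+1$. By the mean value theorem it equals $(-1)^{r-1}a^{(r-1)}(q_n)$ for some $q_n\in[n-r+1,n]$. Taking $s_n=q_n/n$ proves the first claim. For the second, replace $x$ by $1-x$.
\end{proof}

\section{Proofs of Theorem \ref{thmA}, Corollary \ref{corM} and Theorem \ref{thmD}}

\begin{proof}[Proof of Theorem \ref{thmA}]
The bound $\ell_{n,n-1}\le n/\gamma_n$ is the left inequality in (\ref{sandwich}). From now on there is no dust, so that
\begin{equation}\label{slow}
 \int_{sx}^x\frac{\dd q}{\psi(q)}\le\frac{\log(1/s)}{\kappa(sx)}\to0,\qquad x\to\infty,\quad0<s<1 .
\end{equation}
A coalescent that comes down from infinity has no dust and satisfies $\int_1^\infty\dd q/\psi(q)<\infty$ and $\Lambda(\{1\})=0$. Dominated convergence then gives (\ref{cond}).

\emph{Sufficiency.} Assume (\ref{cond}) and $e_n\to e_\infty\in(0,\infty)$. By Lemma \ref{lemB} this covers part (b) as well as the implication (iii)$\Rightarrow$(ii). Fix $\eps\in(0,1)$ and put $k_n:=\lfloor(1-\eps)n\rfloor$. We claim that
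\begin{equation}\label{big}
 \sum_{k=2}^{k_n}\frac{\bar g_{nk}}{\gamma_k}\to0 .
\end{equation}
The prefactor in (\ref{tail}) is at most $\eps^{-2}$. For $q\in[k,k+1]$ we have $\psi(q)\le C\gamma_k$. The first term in (\ref{tail}) thus contributes at most a constant times
\[
 \int_1^{n+1}\Lambda\big([1-4q/n,1]\big)\frac{\dd q}{\psi(q)}\le J(n/4)+\lambda\int_{n/4}^{n+1}\frac{\dd q}{\psi(q)},
\]
which tends to $0$ by (\ref{cond}) and (\ref{slow}). Since $\gamma_k\ge\lambda$, the second term contributes at most a constant times $\int n(1-p)e^{-n(1-p)/16}\Lambda(\dd p)$. This tends to $0$ by bounded convergence, and (\ref{big}) is proved.

The left inequality in (\ref{sandwich}) gives $\limsup_k\gamma_ka(k)\le e_\infty$ and $a(k)\le C/\gamma_k$. The right inequality and (\ref{big}) then give $\liminf_n\gamma_na(k_n)\ge e_\infty$. By Lemma \ref{lemR}, $\liminf_n\gamma_{k_n}/\gamma_n\ge(1-\eps)^2$. The sequence $(k_n)$ takes every large integer value, so $\liminf_k\gamma_ka(k)\ge(1-\eps)^2e_\infty$. Letting $\eps\to0$ yields $a(n)\sim e_\infty/\psi(n)$. Lemma \ref{lemT} with $f=e_\infty/\psi$ now gives
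\[
 r\ell_{n,n-r}=e_\infty w_r(n)+o(1/\kappa(n)).
\]
The error is negligible because $w_r\ge1/\kappa$.

\emph{Necessity.} Statement (i) is the case $r=1$ of (ii). Assume (i), that is, $\gamma_na(n)\to1$. By (\ref{rec}),
\[
 \sum_{k=2}^n\bar g_{nk}\big(a(k)-a(n)\big)=1-\gamma_na(n)\to0,
\]
and all summands are non-negative. We have $a(k)\ge c/\gamma_k$ for all $k\ge2$. Since $\psi(n/4)\le\psi(n)/4$, we also have $a(k)\ge2a(n)$ for $k\le n/4$ and large $n$. Hence $\sum_{k\le n/4}\bar g_{nk}/\gamma_k\to0$. For $q\in[k-1,k]$ one has $k-1\ge q/2$ and $\gamma_k\le4\psi(q)$. The lower bound in Lemma \ref{lemR}(c) therefore gives
\[
 \int_1^{\lfloor n/4\rfloor}\Lambda\big([1-q/(4n),1]\big)\frac{\dd q}{\psi(q)}\to0 .
\]
For $n=\lfloor x/4\rfloor$, this integral plus $\lambda\int_{\lfloor n/4\rfloor}^x\dd q/\psi(q)$ is an upper bound for $J(x)$. By (\ref{slow}), (\ref{cond}) follows.
\end{proof}

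\begin{proof}[Proof of Corollary \ref{corM}]
We first show that $b(n)=\me(\tau_{n,1})\sim1/\kappa(n)$. This is the version in the mean of the law of large numbers in \cite[Theorem 2]{dk}, and the argument above gives it quickly. Let $M_n:=\me\int_0^\infty(|\Pi_t^{(n)}|-1)\dd t$, where $|\cdot|$ counts blocks. Leaf $n$ adds a block exactly as long as it is a singleton, so $M_n-M_{n-1}=b(n)$. Conditioning on the first jump gives
\[
 \sum_{k=2}^n\bar g_{nk}b(k)=\sum_{m<n}g_{nm}(M_n-M_m)=n-1 .
\]
Hence $b(n)\le(n-1)/\gamma_n\to0$ and $M_n=o(n)$. With $k_n=\lfloor(1-\eps)n\rfloor$, (\ref{tail}) shows that $\bar g_{nk}\le\lambda\eps^{-2}$ for $k\le k_n$. Therefore $n-1\le\gamma_nb(k_n)+\lambda\eps^{-2}M_n$. As before, $b(n)\sim n/\psi(n)$.

The stated equivalence is now that of (i) and (iii) in Theorem \ref{thmA}. Apply Lemma \ref{lemT} to $b$ with $f=1/\kappa$ and sum the resulting expansions. By (\ref{defw}) this gives $n^{-1}\sum_{j\le r}j\ell_{n,j}=w_r(n)+o(1/\kappa(n))$. Comparison with (ii) completes the proof.
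\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $\nu(\dd p):=p^{-2}\Lambda(\dd p)$. By (\ref{sandwich}) and Lemma \ref{lemR}, $a(k)\le1/(\lambda(k-1))$. The functions $s\mapsto na(sn)$ are thus locally bounded uniformly in $n$. Being convex, they are also locally equicontinuous. Every subsequence therefore has a further subsequence along which they converge locally uniformly on $(0,\infty)$ to a continuous function $f$, and $sf(s)$ is bounded.

Fix $t>0$, let $N:=\lfloor tn\rfloor$, and let $B$ be binomial with parameters $N$ and $1-p$. Then (\ref{rec}) reads
\[
 1=\int\me\big(H_N-H_{\min(N,B+1)}\big)\,\nu(\dd p).
\]
The random variable inside lies between $0$ and $\lambda^{-1}\sum_{i=B+1}^N1/i$. From $\sum_{i\le k}1/i=\int_0^1(1-(1-y)^k)\,\dd y/y$ we get
\[
 \me\sum_{i=B+1}^N\frac1i=\int_{1-p}^1\frac{1-(1-y)^N}y\,\dd y\le|\log(1-p)| .
\]
For fixed $p\in(0,1)$ we have $B/n\to t(1-p)$ in probability. The event $\{B\le N(1-p)/2\}$ has exponentially small probability, and $H_N=O(\log n)$. So the integrand tends to $\int_{t(1-p)}^tf(s)\dd s$ along the subsequence, and dominated convergence applies. With $\phi(u):=e^uf(e^u)$ and $\bar\nu(v):=\nu(\{p:|\log(1-p)|>v\})$ the result is
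\[
 \int_0^\infty\phi(u-v)\,\bar\nu(v)\,\dd v=1\qquad\mbox{for all }u\in\mathbb R .
\]
The function $\bar\nu$ has integral $\mu$ over $(0,\infty)$. Its Fourier transform at $\theta\ne0$ is $(i\theta)^{-1}\int((1-p)^{-i\theta}-1)\nu(\dd p)$. The real part of this integral is negative by the non-lattice assumption. By Wiener's theorem, the translates of an integrable function whose Fourier transform has no zero span a dense subspace of $L^1(\mathbb R)$. The bounded continuous function $\phi-1/\mu$ must therefore vanish. Hence $a(n)\sim1/(\mu n)$ along the full sequence, and Lemma \ref{lemT} with $f(q)=1/(\mu q)$ finishes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thmU} and Corollary \ref{corI}}

\begin{proof}[Proof of Theorem \ref{thmU}]
If $\Pi$ comes down from infinity, Theorem \ref{thmA}(b) gives
\[
 n\ell_{n,n-1}\sim\me(\eta(T))\,\frac{n^2}{\psi(n)}\to\frac{2\me(\eta(T))}{\Lambda(\{0\})} .
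\]
This covers the case $\Lambda(\{0\})>0$. It remains to show that $n^2a(n)\to\infty$ if $\Lambda(\{0\})=0$ and $\inf_te^{\eps t}\eta(t)>0$ for all $\eps>0$.

Choose $\delta\in(0,1)$ with $\int_{(1-\delta,1]}p^{-2}\Lambda(\dd p)\le\lambda/8$. Let $\tilde\Lambda$ be the restriction of $\Lambda$ to $[0,1-\delta]$. Its mass $\tilde\lambda$ is at least $7\lambda/8$. In the Poisson construction of $\Pi$ \cite{pitman}, no event with $p>1-\delta$ occurs up to time $t$ with probability at least $e^{-\lambda t/8}$. Given this, $\Pi$ evolves as a $\tilde\Lambda$-coalescent up to time $t$. Since $\eta(t)e^{-\lambda t/8}\ge ce^{-\tilde\lambda t/2}$, it suffices to treat $\tilde\Lambda$ with the history $e^{-\tilde\lambda t/2}$. We drop the tildes.

Put $x_n:=n^2/\psi(n)$. Then $x_n\to\infty$ and $x_n=O(n)$. By Lemma \ref{lemR}, $\gamma_k\ge\lambda(k-1)$, and $\gamma_k\ge ck^2/x_n$ for $2\le k\le n$. We use the first bound for $k\le x_n$ and the second for $k>x_n$, and obtain
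\[
 \me(T_n)\le\sum_{k=2}^n\frac1{\gamma_k}\le\frac{\log x_n}\lambda+C .
\]
Jensen's inequality gives $e_n=\me(e^{-\lambda T_n/2})\ge cx_n^{-1/2}$.

Let $k_n:=\lfloor\delta n/5\rfloor$. By (\ref{tail}), $\bar g_{ni}\le Ce^{-\delta n/16}$ for $i\le k_n$. Also $\sum_{i\le n}a(i)=H_n\le2/\lambda$. Now (\ref{sandwich}) yields $\psi(n)a(k_n)\ge cx_n^{-1/2}-Ce^{-\delta n/16}$. Hence $n^2a(k_n)\ge(c/2)x_n^{1/2}$ for large $n$. Since $(k_n)$ takes every large integer value and $k_n/n\to\delta/5$, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
Part (a) follows from Theorem \ref{thmA}(b) with $r=1,2$, from (\ref{rv}), and from $\psi_i(n+1)\sim\psi_i(n)$. A Kingman spectrum is non-increasing in $k$ \cite{sw}. Indeed, given $j\ge2$ blocks, the mean number of blocks of size $k$ is $j\binom{n-k-1}{j-2}/\binom{n-1}{j-1}$. If $\ell_{n,k}$ is non-increasing in $k$, then (\ref{pairs}) and $\sum_kk(n-k)=(n^3-n)/6$ give $(n+1)\ell_{n,n-1}\le6H_2$. For $\eta\equiv1$ the right side is $6/\lambda$. By Theorem \ref{thmU} this inequality fails for all large $n$ in the situations (b) and (c).
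\end{proof}

\section{Proof of Theorem \ref{thmX}}

We prescribe a spectrum that is a polynomial perturbation of the Kingman one. Then we solve separately for a measure $\Lambda$ and for a history that produce it. Throughout, $y=1-x$.

\medskip\noindent\emph{Step 1: The prescribed spectrum.}
Probability measures proportional to $p^2(1-p)^2Q(1-p)\dd p$, where $Q$ is a polynomial that is strictly positive on $[0,1]$, are weakly dense by the Weierstrass theorem. Fix $Q$ such that this measure lies in the given open set. For $c\in(0,1]$ put $G_0(y):=c+yQ(y)$. In this section $c$ is a parameter, and constants $C$ depend on $Q$ only. For a bounded Borel function $F$ on $[0,1)$ define
\[
 KF(y):=\frac1{(1-y)^2}\int_0^{1-y}qF(q)\,\dd q,\qquad AF:=F+KF .
\]
Then $AG_0$ is a polynomial that is positive on $[0,1]$. Let $\chi$ be the polynomial with
\[
 \chi'''(x)=-AG_0(1-x),\qquad\chi(0)=\chi(1)=\chi'(1)=0 .
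\]
Then $P(x):=\chi(x)/(x(1-x))$ is a polynomial with $P(1)=0$, and its coefficients are affine in $c$. Taylor's formula for $\chi(0)$ around $1$ gives
\[
 \beta:=P'(1)=-\frac{\chi''(1)}2=\frac12\int_0^1x^2AG_0(1-x)\,\dd x\ \in[1/C,C].
\]
Put $u(z):=(1-z)P(1-z)$ and $v(z):=(1-z)P(z)$. Write $u'(z)=\sum_{j\ge0}u_jz^j$, and note that $u_0=-\beta$. For small $\eps>0$ let
\[
 m(x):=\frac1x+\eps P(x),\qquad\varphi_n(x):=x-x^n,\qquad\hat H_n:=2\int_0^1\varphi_n(x)m(x)\,\dd x .
\]
We will show that $H_n=\hat H_n$ for all $n$ in both models. This is enough: the numbers $H_n-H_{n-1}$ are the moments of $\rho$, and these determine the spectrum by (\ref{mix}).

\medskip\noindent\emph{Step 2: An integral equation.}
For $0<y<1$ define
\[
 BF(y):=-\int_y^1F(q)\,u'\Big(\frac yq\Big)\frac{\dd q}q
 +\int_x^1F(q)\,v'\Big(\frac xq\Big)\frac{\dd q}q-P'(x)\int_0^1qF(q)\,\dd q .
\]
We claim the following. If $c$ is small and $\eps\le\eps_0(c)$, there is a function $G$ on $(0,1)$ with
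\begin{equation}\label{inteq}
 (A+\eps B)G=AG_0,\qquad G>0,\qquad\sup_y|G(y)-yQ(y)|\le Cc .
\end{equation}
The difficulty is that $BF$ has a logarithmic singularity at $0$ unless $F$ vanishes there. We deal with it by including a small power of $y$ in the solution.

Let $\mathcal E$ be the Banach space of Borel functions on $[0,1)$ with finite norm
\[
 \|F\|:=|F(0)|+\sup_{y>0}\frac{|F(y)-F(0)|}{\sqrt y} .
\]
We have $\sup|KF|\le\frac12\sup|F|$ and $\|KF\|\le C\sup|F|$. Hence $A$ is invertible on bounded functions, with $A^{-1}=\sum_{j\ge0}(-K)^j$. The identity $A^{-1}=I-KA^{-1}$ shows that $A^{-1}$ is also bounded on $\mathcal E$.

If $F\in\mathcal E$ and $F(0)=0$, then $BF$ extends to an element of $\mathcal E$ with $\|BF\|\le C\|F\|$. Indeed, the first term of $BF$ is $-\sum_ju_jy^j\int_y^1F(q)q^{-1-j}\dd q$. The summand with $j=0$ is a constant plus $O(\|F\|\sqrt y)$, and the other summands are $O(\|F\|\sqrt y)$. The second term is $O(\|F\|y)$, and the third is a polynomial. So for small $\eps$ the operator
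\[
 DF:=AF+\eps B(F-F(0))
\]
is invertible on $\mathcal E$, and $\|D^{-1}-A^{-1}\|\le C\eps$.

For small $\eps$ the expression $1+\eps\sum_ju_j/(\sigma-j)$ is negative at $\sigma=\eps\beta/2$ and positive at $\sigma=2\eps\beta$. Let $\sigma$ be a zero between these points, and put $h(y):=y^\sigma$. The first term of $Bh$ is $-\sum_ju_j(y^j-y^\sigma)/(\sigma-j)$. By the choice of $\sigma$, the power $y^\sigma$ cancels in $h+\eps Bh$. We obtain $(A+\eps B)h=A1+Z$ on $(0,1)$, where
\[
 Z(y):=K(h-1)(y)+\eps\sum_{j\ge1}u_j\frac{1-y^j}{\sigma-j}
 +\eps\int_x^1q^{\sigma-1}v'\Big(\frac xq\Big)\dd q-\frac{\eps P'(x)}{2+\sigma}.
\]
The third term is bounded in absolute value by $C\eps(1-x^\sigma)/\sigma\le C(1-x^\sigma)\le Cy$. Consequently $\|Z\|\le C$, and $Z(y)\to0$ as $\eps\to0$ for every $y\in[0,1)$. The operator $K$ preserves bounded pointwise convergence, so the series for $A^{-1}$ gives $(A^{-1}Z)(0)\to0$. Hence $(D^{-1}Z)(0)\to0$. Define
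\[
 \omega:=\frac{(D^{-1}AG_0)(0)}{1+(D^{-1}Z)(0)},\qquad F:=D^{-1}(AG_0-\omega Z),\qquad G:=F-\omega+\omega h .
\]
Then $F(0)=\omega$, and therefore $(A+\eps B)G=DF+\omega Z=AG_0$.

As $\eps\to0$ we have $\omega\to G_0(0)=c$. For $\eps\le\eps_0(c)$ we may thus assume that $c/2\le\omega\le2c$, $\sigma\le1/4$ and $\eps\le c$. Then $\|F-G_0\|\le C_1c$, where $C_1\ge1$ depends on $Q$ only. This means that
\[
 |G(y)-\omega y^\sigma-yQ(y)|\le C_1c\sqrt y .
\]
The last assertion in (\ref{inteq}) follows, and so does
\[
 G(y)\ge\frac c2y^{1/4}+y\min_{[0,1]}Q-C_1c\sqrt y .
\]
For $y\le(2C_1)^{-4}$ the first term is at least as large as the third. For larger $y$ the second term exceeds the third, provided that $c$ is small. This proves (\ref{inteq}).

\medskip\noindent\emph{Step 3: The coalescent with multiple collisions.}
Let
\[
 \Lambda(\dd p):=\delta_0(\dd p)+\frac\eps2\,p^2(1-p)G(1-p)\,\dd p .
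\]
By (\ref{inteq}), the normalised absolutely continuous part $\Lambda_1$ has a bounded positive density, and it lies in the given open set if $c$ is small. For a polynomial $\varphi$ put
\[
 \mathcal J\varphi(x):=\int_0^1\big[x\varphi(1-q+qx)+(1-x)\varphi(qx)-\varphi(x)\big]\,qG(q)\,\dd q .
\]
The binomial theorem gives the moment duality of \cite{blg}, in the form
\begin{equation}\label{dual}
 x(1-x)\varphi_n''(x)+\eps\mathcal J\varphi_n(x)=2\sum_{k=1}^{n-1}g_{nk}\big(\varphi_k(x)-\varphi_n(x)\big).
\end{equation}
Let $U(z):=(1-z)m(1-z)=1+\eps u(z)$ and $V(z):=(1-z)m(z)=1/z-1+\eps v(z)$. Suppose that $\varphi(0)=0$. Each of the three terms of $\mathcal J\varphi$ is then absolutely integrable against $m$. Linear substitutions in the first two give $\int_0^1m\,\mathcal J\varphi\,\dd x=\int_0^1\varphi R\,\dd x$, where
\[
 R(x):=\int_y^1G(q)U\Big(\frac yq\Big)\dd q+\int_x^1G(q)V\Big(\frac xq\Big)\dd q-m(x)\int_0^1qG(q)\,\dd q .
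\]
The function $R$ is locally absolutely continuous on $(0,1)$. Using $U(1)=1$ and $V(1)=0$, we find that almost everywhere
\[
 R'(x)=G(y)+\frac1{x^2}\int_0^xqG(q)\,\dd q+\eps BG(y)=AG_0(y)=-\chi'''(x).
\]
So $R+\chi''$ is constant. For $\varphi(x)=x$ we have $\mathcal J\varphi=0$, whence $\int_0^1xR(x)\dd x=0$. Also $\int_0^1x\chi''(x)\dd x=\chi'(1)-\chi(1)+\chi(0)=0$. The constant is therefore $0$.

Now integrate (\ref{dual}) against $m$. We have $x(1-x)m(x)=1-x+\eps\chi(x)$, and both $\chi$ and $\varphi_n$ vanish at $0$ and $1$. Integration by parts gives, for $n\ge2$,
\[
 \sum_{k<n}g_{nk}(\hat H_k-\hat H_n)=-\varphi_n'(0)+\eps\int_0^1\varphi_n\,(\chi''+R)\,\dd x=-1 .
\]
This is the recursion (\ref{rec}) for $\eta\equiv1$, and $\hat H_1=H_1=0$. Hence $H_n=\hat H_n$ for all $n$.

\medskip\noindent\emph{Step 4: The history.}
For the Kingman coalescent one has $\me(T_n)=2(1-1/n)$ and, by \cite{tavare},
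\[
 \pr(T_n>t)=\sum_{k\ge2}(-1)^k(2k-1)\,\xi_k(n)\,e^{-\lambda_kt},\qquad
 \xi_k(n):=\prod_{i=1}^{k-1}\frac{n-i}{n+i},\quad\lambda_k:=\binom k2 .
\]
The terms with $k>n$ vanish. Let $d$ be the degree of $P$. Consider the rational functions of $n$ with denominator $(n+1)\cdots(n+d+1)$ whose numerator has degree at most $d+1$ and vanishes at $n=1$. They form a space of dimension $d+1$, with basis $\xi_2,\ldots,\xi_{d+2}$. The functions $\int_0^1\varphi_n(x)x^j\dd x=\frac1{j+2}-\frac1{n+j+1}$, $0\le j\le d$, belong to this space. So there are real numbers $c_k$, independent of $\eps$ and equal to $0$ for $k>d+2$, such that
\[
 \hat H_n=2\Big(1-\frac1n\Big)+\eps\sum_{k\ge2}(-1)^k(2k-1)\,\xi_k(n)\,c_k .
\]
It remains to find a bounded continuous function $\theta$ with $\int_0^\infty\theta(t)e^{-\lambda_kt}\dd t=c_k$ for all $k\ge2$. Since $\sum_k1/\lambda_k<\infty$, we can define
\[
 \Theta(s):=\frac{\pi(s)}{(1+s)^{d+2}}\prod_{k>d+2}\frac{\lambda_k-s}{\lambda_k+s},\qquad{\rm Re}\,s>-1 .
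\]
The product does not vanish at $\lambda_2,\ldots,\lambda_{d+2}$. We may therefore choose the real polynomial $\pi$, of degree at most $d$, so that $\Theta(\lambda_k)=c_k$ for all $k\ge2$. The function $\Theta$ is analytic and is $O(|1+s|^{-2})$ on ${\rm Re}\,s\ge0$. Hence
\[
 \theta(t):=\frac1{2\pi}\int_{\mathbb R}\Theta(i\tau)e^{i\tau t}\,\dd\tau
\]
is real, bounded and continuous, and by Cauchy's formula its Laplace transform on $(0,\infty)$ is $\Theta$. For small $\eps$ the history $\eta:=1+\eps\theta$ takes values in $[1/2,2]$. The Kingman coalescent with this history has $H_n=\hat H_n$ for all $n$. Together with Step 3 this proves the theorem. \hfill$\Box$

\end{document}
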